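\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Pd}{\mathsf{P}_{\mathrm d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\glo}{\underline{g}}
\newcommand{\gup}{\overline{g}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Ber}{\operatorname{Ber}}

\begin{document}

\title{The Reliability Function of Variable-Length Lossy Joint Source-Channel
Coding with Feedback and Noncausal State Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
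\maketitle

\begin{abstract}
A discrete memoryless source is sent over a state-dependent discrete memoryless
channel by a variable-length code with feedback. The encoder alone knows the
entire state sequence in advance. We determine the reliability function for two
classical families of such Gel'fand--Pinsker channels. For dirty-paper channels
with positive transition probabilities and a cost constraint, it is given by a
single-letter formula with two auxiliary random variables. The optimal control
phase describes the future interference to the decoder, which can raise the
exponent even at vanishing rate. For deterministic channels such as memories
with stuck cells, it is given by a second formula, which stays positive at
capacity. Separation is optimal in both cases. For the remaining channels with
positive transition probabilities we obtain upper and lower bounds.
\end{abstract}

\begin{IEEEkeywords}
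Variable-length codes, Joint source-channel coding, Feedback, Reliability
function, Gel'fand--Pinsker channel, Dirty paper coding.
\end{IEEEkeywords}

\section{Introduction}

Burnashev \cite{Burnashev} showed that a discrete memoryless channel (DMC) with
noiseless feedback and variable-length codes has reliability function
$B(1-R/C)$. Here $C$ is the capacity and $B$ is the largest relative entropy
between two rows of the channel matrix. Truong and Tan \cite{TT} extended this
law to the lossy transmission of a discrete memoryless source (DMS), with the
rate-distortion function $R(D)$ in place of $R$. In this paper we ask what
replaces the law when the channel depends on an i.i.d.\ state sequence that the
encoder knows in advance and the decoder never sees. This is the model of
Gel'fand and Pinsker \cite{GP}. Its best known instances are channels with known
interference, or ``dirty paper'' \cite{Costa,BCW}, and memories with stuck cells
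\cite{KT}. We find the reliability function for both, over finite alphabets.

\subsection{Related Works}

Yamamoto and Itoh \cite{YI} attained Burnashev's exponent with a message phase
followed by a control phase, in which a repetition code confirms or rejects a
tentative decision. Berlin \emph{et al.} \cite{Berlin} gave a converse with the
same two phases, and Yavas \cite{Yavas} recently refined the converse to second
order. The result closest to ours is that of Nakibo\u{g}lu and Gallager
\cite{NG}, who found the reliability function of a stateless DMC with a cost
constraint.

For channels with states, Como, Y\"uksel and Tatikonda \cite{CYT} found the
reliability function when a Markov state is known causally at both terminals.
Upper bounds for other channels with memory appear in \cite{AW,HAP}. For the
Gel'fand--Pinsker channel, the capacity is increased neither by feedback
\cite{MW} nor by variable-length coding. The latter fact is due to
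Kova\v{c}evi\'c, Wang and Tan \cite{KWT}, who also determined when zero error is
possible. Fixed-length exponents without feedback are bounded in \cite{TN,TM}.
To our knowledge, the variable-length reliability function has not been
determined before in a setting where noncausal state knowledge affects it.

Our control phase uses an idea from the theory of coordination. Gossner,
Hern\'andez and Neyman \cite{GHN} showed how an agent who knows the future can
describe it, block by block, through its own actions. Versions with
Gel'fand--Pinsker coding over a noisy channel are due to Le Treust \cite{LeTreust}
and to Larrousse, Lasaulce and Wigger \cite{LLW}. The information constraint in
\eqref{eq:G} below and the block-Markov construction come from this line of work.

\subsection{Main Contributions}

Our contributions are threefold.
\begin{enumerate}
\item In the direct part for dirty-paper channels, we replace the repetition
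code of the control phase by a stream of descriptions of future states. The
descriptions make the confirming outputs predictable. A rejecting encoder
computes the same predictions from the feedback and sends the inputs that
contradict them most strongly.
\item In the converse, we show that no other use of the future states does
better. The usual drift bounds do not give this, because the current state is
not independent of the past outputs, and even the stopping time may depend on
future states. We keep an exact account of the information about future states
that the decoder holds at a stopping time (Lemma~\ref{lem:balance}). We combine
it with a new bound on the control phase for lossy transmission
(Lemma~\ref{lem:phases}).
\item The same account gives the exact exponent of deterministic channels.
There the optimal code has no control phase.
\end{enumerate}

\subsection{Organization of the Paper}

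Section~\ref{sec:setting} defines the problem and Section~\ref{sec:main} states
the results. Sections~\ref{sec:ach} and~\ref{sec:conv} contain the achievability
and converse proofs. The appendices hold a compactness argument, two random
code constructions and the calculations for an example.

\subsection{Notational Conventions}

Logarithms are natural and $h$ is the binary entropy function. We write $S_t^\infty$
for $(S_t,S_{t+1},\dots)$. An expression such as $P(Y_t|U_t)$ denotes a
conditional probability mass function evaluated at the random variables shown.
Stopping times refer to the filtration generated by the channel outputs.

\section{Problem Setting}\label{sec:setting}

\subsection{Basic Definitions}

The source, reproduction, state, input and output alphabets
$\cV,\hat\cV,\cS,\cX,\cY$ are finite. The source $V^N$ is i.i.d.\ with law $P_V$.
The states $S_1,S_2,\dots$ are i.i.d.\ with law $\mu$ and independent of the
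source. Both laws have full support. The channel $W(y|x,s)$ is memoryless.

The distortion $d\ge0$ satisfies $\min_{\hat v}d(v,\hat v)=0$ for every $v$ and is
extended to words by averaging. The rate-distortion function is $R(D)$, $D\ge0$.
The cost $c\ge0$ satisfies $\min_x c(x,s)=0$ for every $s$.

\begin{definition}
A \emph{variable-length joint source-channel code with feedback and noncausal
state information} consists of encoders
$X_t=f_t(V^N,S_1^\infty,Y^{t-1})$, $t\ge1$, a stopping time $\tau$, and a
reproduction $\hat V^N$ that is a function of $Y^\tau$. Its excess-distortion
probability is $\Pd=\Prob(d(V^N,\hat V^N)>D)$.
\end{definition}

\begin{definition}
A number $E\ge0$ is \emph{achievable} at distortion $D$ and cost $\Gamma\ge0$ if
some sequence of codes satisfies
\begin{equation}\label{eq:def}
\limsup_{N\to\infty}\frac{\E\tau}{N}\le1,\qquad
\limsup_{N\to\infty}\frac1N\,\E\sum_{t\le\tau}c(X_t,S_t)\le\Gamma,\qquad
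\liminf_{N\to\infty}\frac{-\ln\Pd}{N}\ge E.
\end{equation}
The \emph{reliability function} $E^*(D,\Gamma)$ is the supremum of such $E$. We
write $E^*(D)$ when $c\equiv0$.
\end{definition}

\begin{definition}
The channel is \emph{positive} if $\lambda:=\min W(y|x,s)>0$. It is a
\emph{dirty-paper channel} if the set of rows $\{W(\cdot|x,s):x\in\cX\}$ does not
depend on $s$. It is \emph{deterministic} if $Y$ is a function of $(X,S)$.
\end{definition}

In a dirty-paper channel the encoder can cancel the state, but pays for doing
so. The class contains every channel in which interference is added to the input
in a finite group and the sum passes through a DMC. It also contains information
embedding with an arbitrary memoryless host, embedding distortion and memoryless
attack \cite{BCW}.

\subsection{Channel Parameters}

A \emph{test law} is a joint law of $(U,T,S,X,Y)$ in which $U$ is a function of
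$T$ and $P_{Y|TXS}=W$. The alphabet of $T$ may be any standard Borel space. Put
\begin{equation}\label{eq:F}
F=I(T;Y|U)-\E\,D(P_{S|T}\|\mu),\qquad K=\E\,c(X,S).
\end{equation}
The law is \emph{proper} if $S\sim\mu$, in which case $F=I(T;Y|U)-I(T;S)$. The
capacity $C(\Gamma)$ is the maximum of $I(T;Y)-I(T;S)$ over proper laws with
$K\le\Gamma$ \cite{GP,BCW}. Thus $F\le C(K)$ for every proper law.

For a map $\psi:\cS\to\cX$ let $W_\psi=\sum_s\mu(s)W(\cdot|\psi(s),s)$. For a
positive channel and a distribution $Q$ on $\cY$, define
\begin{equation}
\glo(Q)=\max_\psi D(Q\|W_\psi),\qquad
\gup(Q)=\max_{x,s}D\big(Q\|W(\cdot|x,s)\big).
\end{equation}
Convexity gives $\glo\le\gup$. In a dirty-paper channel every row equals some
$W_\psi$, so $\glo=\gup$. For $g\in\{\glo,\gup\}$, define
\begin{align}
G_g(\Gamma)&=\max\big\{\E\,g(P_{Y|U}):\ \text{proper laws with }
I(T;Y|U)\ge I(T;S),\ K\le\Gamma\big\},\label{eq:G}\\
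E_g(R,\Gamma)&=\sup\big\{(1-\gamma)G_g(\Gamma_2):\ \gamma C(\Gamma_1)\ge R,\
\gamma\Gamma_1+(1-\gamma)\Gamma_2\le\Gamma\big\}.\label{eq:E}
\end{align}
The supremum is over $\gamma\in[0,1]$ and $\Gamma_1,\Gamma_2\ge0$, and is zero if
no triple is feasible. The next lemma, proved in Appendix~\ref{app:compact},
shows that these are finite-dimensional optimizations.

\begin{lemma}\label{lem:compact}
The vectors $(P_S,\,F,\,\E g(P_{Y|U}),\,K)$ of all test laws form a compact convex
set. Convex combinations are realized by time-sharing, with the time-sharing
index included in $U$ and $T$. Each vector is attained by a law in which $U$ takes
at most $|\cS|+3$ values and $T$ takes at most $(|\cS|+3)(|\cS||\cX|+1)$ values.
\end{lemma}

\section{Main Results}\label{sec:main}

\begin{theorem}\label{thm:dirty}
Let $R(D)>0$. For every positive dirty-paper channel and every $\Gamma\ge0$,
\begin{equation}
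E^*(D,\Gamma)=E_g(R(D),\Gamma),\qquad\text{where }g=\glo=\gup.
\end{equation}
For every positive channel,
$E_{\glo}(R(D),\Gamma)\le E^*(D,\Gamma)\le E_{\gup}(R(D),\Gamma)$.
\end{theorem}
\begin{IEEEproof}
The two bounds are Propositions~\ref{prop:ach} and~\ref{prop:conv}.
\end{IEEEproof}

For a deterministic channel, let $\cY_s$ be the set of outputs that can be
produced in state $s$. Let $\theta_y=\Prob(\cY_S=\{y\})$ be the probability that
the channel is stuck at $y$. We assume that $\theta_y>0$ for all $y$. Otherwise
some output can be avoided in every state, which is the zero-error situation
studied in \cite{KWT}. For a conditional law $P_{Y|S}$ supported on the sets
$\cY_s$, put
\begin{equation}\label{eq:Theta}
\Theta=\E\ln\frac1{\theta_Y}-I(S;Y).
\end{equation}
The log-sum inequality gives $\Theta-H(Y|S)\ge-\ln\sum_y\theta_y\ge0$.

\begin{theorem}\label{thm:det}
Consider a deterministic channel with no cost and with $\theta_y>0$ for all $y$.
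Let $C=\E\ln|\cY_S|$. If $0<R(D)\le C$, then, with $S\sim\mu$,
\begin{equation}\label{eq:det}
E^*(D)=\max_{P_{Y|S}:\,H(Y|S)\ge R(D)}\Theta\;-\;R(D).
\end{equation}
If $R(D)>C$, then $E^*(D)=0$.
\end{theorem}
\begin{IEEEproof}
The two bounds are Propositions~\ref{prop:achdet} and~\ref{prop:convdet}.
\end{IEEEproof}

We make several remarks.
\begin{enumerate}
\item If the state is constant, the information constraint in \eqref{eq:G} always
holds, and $U=X$ is optimal because $g$ is convex. Then \eqref{eq:E} is the
formula of Nakibo\u{g}lu and Gallager \cite{NG}. If also $c\equiv0$, it is the
formula $\max\{0,B(1-R(D)/C)\}$ of \cite{Burnashev,TT}.

\item The constraint in \eqref{eq:G} can be written as
\begin{equation}\label{eq:constraint}
I(U;S)\le I(T;Y|U)-I(T;S|U).
\end{equation}
The left side is the rate of a description $U$ of the state, delivered before
that state occurs. The right side is the Gel'fand--Pinsker rate available for
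the next description. The reward $g(P_{Y|U})$ measures how far a rejecting
encoder can move the output away from the law that the decoder expects.

\item Descriptions can be necessary. Let $Y=X\oplus S\oplus Z$, with
$S\sim\Ber(1/2)$, $Z\sim\Ber(p)$, $0<p<1/2$ and $c(x,s)=x$. Put
$B_0=D(\Ber(1/2)\|\Ber(p))$. Appendix~\ref{app:example} shows that an encoder
that knows only the present and past states has exponent at most
\begin{equation}\label{eq:G0}
G_0(\Gamma)=B_0+2\Gamma(B-B_0),\qquad B=(1-2p)\ln\frac{1-p}{p},
\end{equation}
at every positive rate. In contrast, $G_g(\Gamma)-B_0$ is at least a constant
multiple of $\sqrt\Gamma$ as $\Gamma\downarrow0$, and $G_g>G_0$ on $(0,1/2)$. For
$p=0.1$ and $\Gamma=0.05$, we have $G_g>0.78$ and $G_0<0.64$. Taking
$\Gamma_1=\Gamma_2=\Gamma$ gives $E_g(R,\Gamma)\ge(1-R/C(\Gamma))G_g(\Gamma)$. So
knowing the future states raises the exponent even as $R\downarrow0$, where the
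gain in capacity is irrelevant.

\item Consider a binary memory whose cells are stuck at $0$ or at $1$ with
probability $\alpha/2$ each, $0<\alpha<1$. Concavity of $h$ gives
$I(S;Y)\ge\alpha\ln2$, with equality when the free cells are uniform. Hence
\begin{equation}
E^*(D)=\ln\frac2\alpha-\alpha\ln2-R(D),\qquad 0<R(D)\le(1-\alpha)\ln2.
\end{equation}
At capacity this equals $\ln(1/\alpha)$, rather than zero.

\item The optimal schemes in both theorems concatenate a variable-rate source
code with a channel code. The conclusion of \cite{TT} that separation is optimal
therefore survives. Table~\ref{tab} places the results in context.
\end{enumerate}

\begin{table}[t]
\centering
\begin{tabular}{|l|l|}
\hline
Channel and state knowledge & Variable-length reliability function\\\hline
No state & \cite{Burnashev}; lossy \cite{TT}; with cost \cite{NG}\\\hline
Markov state, causal at both terminals & \cite{CYT}\\\hline
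Noncausal at the encoder, positive dirty paper & Exact (Theorem~\ref{thm:dirty})\\\hline
Noncausal at the encoder, deterministic & Exact (Theorem~\ref{thm:det})\\\hline
Noncausal at the encoder, other positive channels & Bounds (Theorem~\ref{thm:dirty})\\\hline
\end{tabular}
\caption{Results on variable-length codes with noiseless feedback}
\label{tab}
\end{table}

\section{Achievability Proof}\label{sec:ach}

Write $R=R(D)$. We use the lossy source coding theorem in the following form
\cite{Marton}. For every $\eps>0$, there are codebooks of at most
$e^{N(R+\eps)}$ reproduction words that contain a word within distortion $D$ of
$V^N$ with probability tending to one.

\subsection{Positive Channels}

The next lemma combines a state quantizer with a Gel'fand--Pinsker code. Its
standard proof is in Appendix~\ref{app:codes}.

\begin{lemma}\label{lem:block}
Fix a proper test law on finite alphabets, $r>I(U;S)$ and
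$0<r'<I(T;Y|U)-I(T;S|U)$. Let $|\cJ|=\lceil e^{nr}\rceil$ and
$|\cM|=\lceil e^{nr'}\rceil$. There are numbers $\eta_n\to0$, quantizers
$q:\cS^n\to\cJ$, words $u^n(j)$ for $j\in\cJ$, encoders $x^n(s^n,m)$ and decoders
$\varphi:\cY^n\times\cJ\to\cM$ with the following property. For every $m\in\cM$,
if $X^n=x^n(S^n,m)$ is sent, then with probability at least $1-\eta_n$
\begin{enumerate}
\item[(a)] $\varphi(Y^n,q(S^n))=m$, and
\item[(b)] the joint type of $(u^n(q(S^n)),S^n,X^n,Y^n)$ is within $\eta_n$ of
$P_{USXY}$.
\end{enumerate}
If $U$ is constant, the quantizer is not needed.
\end{lemma}

\begin{proposition}[Achievability]\label{prop:ach}
For a positive channel and $R>0$, $E^*(D,\Gamma)\ge E_{\glo}(R,\Gamma)$.
\end{proposition}

As in \cite{YI}, transmission proceeds in rounds, each with a message phase and
a control phase. The control phase is divided into blocks. When the encoder
confirms, each block carries a description of the states of the next block. The
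decoder thus predicts the law of each output before it arrives, and tests the
outputs against these predictions.

\begin{IEEEproof}[Proof of Proposition~\ref{prop:ach}]
Fix a feasible triple in \eqref{eq:E} with $\gamma<1$. Then
$C_1:=C(\Gamma_1)\ge R/\gamma>0$. Fix $\eps\in(0,1)$.

For the message phase, take a proper law with constant $U$, $F=C_1$ and
$K\le\Gamma_1$. For the control phase, time-share an optimizer of
$G_{\glo}(\Gamma_2)$, with weight $1-\eps$, and the message-phase law, with weight
$\eps$. Both laws may be taken on finite alphabets. The control law satisfies
\begin{equation}
F>0,\qquad A:=\E\,\glo(P_{Y|U})\ge(1-\eps)G_{\glo}(\Gamma_2),\qquad
K\le\Gamma_2+O(\eps).
\end{equation}
From now on $P_{Y|U}$ refers to this law, and $\psi_u$ is a map attaining
$\glo(P_{Y|U=u})$. Since $F>0$, inequality \eqref{eq:constraint} is strict. Apply
Lemma~\ref{lem:block} with $r=r'$ strictly between its two sides, so that
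$\cM=\cJ$. Choose an integer $b\ge\max\{2,r\}/\eps$ and put
$n=\lfloor(1-\gamma)N/b\rfloor$.

\smallskip\noindent\underline{Step 1: Encoding and Decoding in the First Round}

The round has a message phase of length
\[
n_1=\lceil(1+\eps)(R+3\eps)N/C_1\rceil\le(\gamma+O(\eps))N,
\]
followed by $b$ blocks of length $n$. Let $S^{(k)}$ and $Y^{(k)}$ be the states and
outputs of block $k$. Put $j_k=q(S^{(k)})$ for $k\le b$, and fix $j_{b+1}$
arbitrarily.

Let $w$ be a nearest word to $V^N$ in the source codebook. In the message phase
the encoder sends $(w,j_1)$. This pair takes at most $e^{N(R+3\eps)}$ values, so we
can use Lemma~\ref{lem:block} with the message-phase law at rate $C_1/(1+\eps)$.
Let $(\hat w,\hat\jmath_1)$ be the decoded pair.

After block $k$ the decoder computes
$\hat\jmath_{k+1}=\varphi(Y^{(k)},\hat\jmath_k)$. For a time $t$ in block $k$, let
$\hat U_t$ be the corresponding letter of $u^n(\hat\jmath_k)$. It is a function of
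outputs that precede the block. Through the feedback, the encoder knows $\hat w$
and $\hat U_t$ when it needs them.
\begin{itemize}
\item If $\hat w=w$ and $d(V^N,w)\le D$, the encoder \emph{confirms}. In block $k$
it sends $x^n(S^{(k)},j_{k+1})$.
\item Otherwise it \emph{rejects}. At each time $t$ of the control phase it
sends $\psi_{\hat U_t}(S_t)$.
\end{itemize}
The decoder accepts $\hat w$ and stops if
\begin{equation}\label{eq:test}
\Lambda:=\sum_{t\text{ in blocks }2,\dots,b}
\ln\frac{P_{Y|U}(Y_t|\hat U_t)}{W_{\psi_{\hat U_t}}(Y_t)}\ \ge\ (b-1)n(A-\eps).
\end{equation}

\smallskip\noindent\underline{Step 2: False Acceptance and Retransmission}

Suppose that the encoder rejects. Condition on the source and on all states and
outputs up to the end of block 1. No input so far has depended on the later
states, so these are still i.i.d.\ with law $\mu$. Each later input uses only the
current state and the past outputs. Hence $Y_t$ has conditional law
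$W_{\psi_{\hat U_t}}$ given the past, and $e^\Lambda$ has conditional mean one. By
Markov's inequality, the conditional probability of acceptance is at most
\begin{equation}\label{eq:false}
\exp\{-(b-1)n(A-\eps)\}.
\end{equation}

Next, the pair $(w,j_1)$ is independent of the states of the message phase, and
$j_{k+1}$ is independent of $S^{(k)}$. Apply Lemma~\ref{lem:block} to the message
phase and to each of the $b$ blocks, and use the union bound. With probability
$1-o(1)$, the encoder confirms, $\hat\jmath_k=j_k$ for all $k\le b$, and all the joint
types are within $o(1)$ of their targets. On this event,
\[
\frac{\Lambda}{(b-1)n}=\E\,D(P_{Y|U}\|W_{\psi_U})+o(1)=A+o(1),
\]
so the decoder accepts. On the same event the cost of the round is at most
$n_1\Gamma_1+bnK+o(N)\le(\Gamma+O(\eps))N$.

\smallskip\noindent\underline{Step 3: Later Rounds}

If the decoder does not accept, a new round begins. It differs from the first
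only in that $w$ is now a word of $\hat\cV^N$ with $d(V^N,w)=0$, and the message
phase is long enough to carry any such word together with $j_1$. Its length is
still $O(N)$.

Each round uses only the states in its own time interval. Step 2 therefore
applies conditionally on the source and on the earlier rounds. In particular,
for large $N$, each later round ends in acceptance with conditional probability
at least $1/2$.

\smallskip\noindent\underline{Step 4: Expected Length and Cost}

The expected number of later rounds is at most twice the probability that the
first round is not accepted, and is therefore $o(1)$. Costs are bounded, so for
large $N$
\[
\E\tau\le(1+O(\eps))N,\qquad \E\sum_{t\le\tau}c(X_t,S_t)\le(\Gamma+O(\eps))N.
\]

\smallskip\noindent\underline{Step 5: The Excess-Distortion Probability}

Excess distortion requires acceptance in a round in which the encoder rejects.
The expected number of rounds is at most $3$, so $\Pd$ is at most three times
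\eqref{eq:false}. The exponent is thus at least
$(1-\gamma)G_{\glo}(\Gamma_2)-O(\eps)$. Letting $\eps$ tend to zero slowly with $N$
gives a sequence satisfying \eqref{eq:def}.
\end{IEEEproof}

\subsection{Deterministic Channels}

Put $\theta(y^n)=\prod_t\theta_{y_t}$. A word is \emph{writable} if it belongs to
$\prod_t\cY_{S_t}$. The next lemma is proved in Appendix~\ref{app:codes}.

\begin{lemma}\label{lem:detcode}
Fix $P_{Y|S}$ supported on the sets $\cY_s$, $0<r<H(Y|S)$ and $\eta>0$. For large
$n$, there are disjoint sets $\cA_m\subset\cY^n$, $1\le m\le\lceil e^{nr}\rceil$,
with union $\cA$, such that
\begin{enumerate}
\item[(a)] uniformly in $m$, $\cA_m$ contains a writable word with probability
$1-o(1)$;
\item[(b)] no two words of $\cA$ differ in exactly one position;
\item[(c)] $\sum_{y^n\in\cA}\theta(y^n)\le e^{-n(\Theta-r-3\eta)}$.
\end{enumerate}
\end{lemma}

\begin{proposition}[Achievability]\label{prop:achdet}
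In the setting of Theorem~\ref{thm:det}, if $H(Y|S)\ge R>0$, then
$E^*(D)\ge\Theta-R$.
\end{proposition}

\begin{IEEEproof}
Fix $\eps\in(0,1/3)$ and put $r=(1-\eps)R$. Choose $\eta<\eps R/3$, so that
$\Theta-r-3\eta>\Theta-R\ge0$. The first round has length
$n=\lceil(1+3\eps)N\rceil$. Then $nr\ge(1+\eps)NR$, so the index $m$ can identify a
word in a source codebook of rate above $R$.

If that word is within distortion $D$ of $V^N$ and $\cA_m$ contains a writable
word, the encoder writes it. Otherwise it writes a word outside $\cA$ if it can.
The decoder stops when it receives a word of $\cA$.

If some position is not stuck, then two writable words differ in exactly one
position, and by (b) one of them lies outside $\cA$. Excess distortion can
therefore occur only when every position is stuck and the forced word lies in
$\cA$. By (c), this has probability at most $e^{-N(\Theta-R)}$.

By (a), the first round ends in acceptance with probability $1-o(1)$. Later
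rounds use the same construction, with a length that is $O(N)$, at least $n$, and
large enough to carry a zero-distortion reproduction. The same error bound holds
for each of them. As in Steps 3--5 above, $\E\tau\le(1+3\eps+o(1))N$ and
$\Pd\le3e^{-N(\Theta-R)}$. Finally, let $\eps$ tend to zero slowly.
\end{IEEEproof}

\section{Converse Proof}\label{sec:conv}

Fix $R=R(D)>0$ and a sequence of codes satisfying \eqref{eq:def} with $E>0$. Write
$V=V^N$ and define
\begin{equation}
U_t=(V,Y^{t-1}),\qquad T_t=(V,Y^{t-1},S_{t+1}^\infty).
\end{equation}

We use two elementary facts about the source. First, $R(D)>0$ implies
$D<\min_{\hat v}\E\,d(V_1,\hat v)$. By Chebyshev's inequality,
\begin{equation}\label{eq:e0}
e_0:=\min_{\hat v^N}\Prob(d(V,\hat v^N)>D)\to1.
\end{equation}
Second, if a reproduction computed from $Y^\rho$ has excess-distortion
probability $o(1)$, then its mean distortion is at most $D+o(1)$. The converse to
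the rate-distortion theorem and the continuity of $R(\cdot)$ give
\begin{equation}\label{eq:rd}
I(V;Y^\rho)\ge NR-o(N).
\end{equation}

\subsection{Information About Future States}

The first lemma is a stopping-time version of the telescoping identity in the
converse of Gel'fand and Pinsker \cite{GP,MW}. It holds for every channel. The
quantity $\Phi(\rho)$ is the information about future states that a decoder who
knew $V$ would hold at time $\rho$.

\begin{lemma}\label{lem:balance}
For every stopping time $\rho$ with finite mean,
\begin{equation}\label{eq:Phi}
\Phi(\rho):=\E\sum_{t\le\rho}\left[\ln\frac{P(Y_t|T_t)}{P(Y_t|U_t)}
-\ln\frac{P(S_t|T_t)}{\mu(S_t)}\right]\ge0.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Each of $-\ln P(Y_t|T_t)$, $-\ln P(Y_t|U_t)$ and $-\ln P(S_t|T_t)$ is nonnegative
and has bounded conditional mean given $U_t$. The event $\{t\le\rho\}$ is determined
by $U_t$. Hence the sum is absolutely integrable.

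Let
\[
\imath_t=\ln\frac{P(Y^t|V,S_{t+1}^\infty)}{P(Y^t|V)},\qquad \imath_0=0.
\]
Since $S_t$ is independent of $(V,S_{t+1}^\infty)$, Bayes' rule gives
\[
\frac{P(Y^{t-1}|V,S_t^\infty)}{P(Y^{t-1}|V,S_{t+1}^\infty)}
=\frac{P(S_t|T_t)}{\mu(S_t)}.
\]
The bracket in \eqref{eq:Phi} is therefore $\imath_t-\imath_{t-1}$, and
$\Phi(\rho)=\E\,\imath_\rho$. Summing over the output strings at which $\rho$ stops,
\[
\E\,e^{-\imath_\rho}\le\sum_t\ \sum_{y^t:\,\rho=t}\E\,P(y^t|V)=1.
\]
Jensen's inequality gives $\E\,\imath_\rho\ge0$.
\end{IEEEproof}

Wald's identity does not apply to the states, because a stopping time may depend
on states that have not yet occurred. The next lemma takes its place.

\begin{lemma}\label{lem:freq}
For any random times $\rho=\rho_N$ with $\E\rho=O(N)$ and any $s\in\cS$,
\[
\E\sum_{t\le\rho}\big(\one\{S_t=s\}-\mu(s)\big)=o(N).
\]
\end{lemma}

\begin{IEEEproof}
Let $\Sigma_m$ be the sum up to time $m$ and fix $\eta>0$. Then
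\[
|\Sigma_\rho|\le\eta\rho+\sum_{m\ge1}m\,\one\{|\Sigma_m|>\eta m\}.
\]
By Hoeffding's inequality, the last sum has mean at most
$\sum_m2me^{-2\eta^2m}$, which is finite and independent of $N$. Divide by $N$, let
$N\to\infty$, and then let $\eta\downarrow0$.
\end{IEEEproof}

We now associate a test law with an interval of time. Let $\rho\le\rho'$ be
stopping times with $0<n:=\E(\rho'-\rho)<\infty$. Draw a time $t$ and a realization of
the system jointly, with weight $\one\{\rho<t\le\rho'\}/n$ relative to $\Prob$. Set
\[
(T,S,X,Y)=\big((t,T_t),S_t,X_t,Y_t\big).
\]
With either $U=(t,Y^{t-1})$ or $U=(t,U_t)$, this is a test law. We call it the
\emph{average law} on $(\rho,\rho']$. The weight is a function of $(t,Y^{t-1})$, so
conditional distributions given $U$ or $T$ are those of the original system. If
$\E\rho'=O(N)$ and $n/N$ stays bounded away from zero, then by
Lemma~\ref{lem:freq} the law of $S$ tends to $\mu$.

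\subsection{Positive Channels}

We split the transmission at a stopping time of the kind used in
\cite{Berlin,TT}. In the lossy problem, the final reproduction can be correct
even when the source lies outside the distortion ball favored at that time. For
this reason we do not reduce the second phase to a binary test. We compare the
true source word with all the words that the final reproduction fails to cover.

\begin{lemma}\label{lem:phases}
For a positive channel, there are stopping times $\sigma\le\tau$ such that
\begin{align}
I(V;Y^\sigma)&\ge NR-o(N),\label{eq:ph1}\\
-\ln\Pd&\le\E\sum_{\sigma<t\le\tau}\gup(P_{Y_t|U_t})+O(N^{3/4}).\label{eq:ph2}
\end{align}
\end{lemma}

\begin{IEEEproof}
Let $\pi_t$ be the posterior law of $V$ given $Y^t$. Put
\[
\cB(\hat v)=\{v\in\cV^N:d(v,\hat v)>D\},\qquad
e_t=\min_{\hat v\in\hat\cV^N}\pi_t(\cB(\hat v)).
\]
With $\delta=N^{-1/2}$, let $\sigma$ be the smaller of $\tau$ and the first $t$ with
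$e_t\le\delta$. Either $e_\sigma\le\delta$ or $\sigma=\tau$, so
$\E e_\sigma\le\delta+\Pd=o(1)$. Now \eqref{eq:rd} gives \eqref{eq:ph1}.

For every $v$, the law $P(\cdot|v,Y^{t-1})$ of $Y_t$ is a convex combination of rows
of $W$. Its entries lie in $[\lambda,1]$, so $\pi_t\ge\lambda\pi_{t-1}$ and
$e_t\ge\lambda e_{t-1}$. By \eqref{eq:e0}, $e_0>\delta$ for large $N$. Consequently
\begin{equation}\label{eq:esigma}
e_\sigma\ge\lambda\delta.
\end{equation}

For each source word $v$, define
\[
L(v)=\sum_{\sigma<t\le\tau}\ln\frac{P(Y_t|V,Y^{t-1})}{P(Y_t|v,Y^{t-1})}.
\]
Each logarithm is bounded in absolute value by $\ln(1/\lambda)$. Its conditional mean
given $U_t$ is a relative entropy, and is at most $\gup(P_{Y_t|U_t})$ by convexity
in the second argument. Thus
\begin{equation}\label{eq:L}
L(v)\le\sum_{\sigma<t\le\tau}\gup(P_{Y_t|U_t})+M(v),
\end{equation}
where $M(v)$ is the sum of the centered logarithms. These are martingale
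differences for the filtration generated by $(V,Y^t)$, and
$\pi_\sigma(v)\one\{\sigma<t\le\tau\}$ is determined by $Y^{t-1}$. Their orthogonality
gives
\begin{equation}\label{eq:M}
\E\sum_v\pi_\sigma(v)M(v)^2\le(\ln\lambda)^2\,\E\tau.
\end{equation}

Let $\cB=\cB(\hat V^N)$, and let $\nu$ be $\pi_\sigma$ conditioned on $\cB$. By
\eqref{eq:esigma}, $\pi_\sigma(\cB)\ge\lambda\delta$, so
$\nu\le\pi_\sigma/(\lambda\delta)$. Bayes' rule gives
\[
\pi_\tau(\cB)=\frac{\pi_\tau(V)}{\pi_\sigma(V)}\,\pi_\sigma(\cB)
\sum_v\nu(v)e^{-L(v)}.
\]
Apply Jensen's inequality to the last sum, then \eqref{eq:L} and the
Cauchy--Schwarz inequality. This yields
\[
-\ln\pi_\tau(\cB)\le-\ln\frac{\pi_\tau(V)}{\pi_\sigma(V)}+\ln\frac1{\lambda\delta}
+\sum_{\sigma<t\le\tau}\gup(P_{Y_t|U_t})
+\Big(\frac1{\lambda\delta}\sum_v\pi_\sigma(v)M(v)^2\Big)^{1/2}.
\]
Take expectations. The left side has mean at least $-\ln\Pd$, because
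$\Pd=\E\,\pi_\tau(\cB)$. The first term on the right has mean
$-\E D(\pi_\tau\|\pi_\sigma)\le0$. By \eqref{eq:M}, the last has mean
$O(\sqrt{N/\delta})=O(N^{3/4})$. This proves \eqref{eq:ph2}.
\end{IEEEproof}

\begin{proposition}[Converse]\label{prop:conv}
For a positive channel and $R>0$, $E^*(D,\Gamma)\le E_{\gup}(R,\Gamma)$.
\end{proposition}

\begin{IEEEproof}
Put $n_1=\E\sigma$ and $n_2=\E(\tau-\sigma)$. Each output carries at most $\ln|\cY|$
nats, $\gup$ is bounded, and $R,E>0$. So Lemma~\ref{lem:phases} shows that $n_1/N$
and $n_2/N$ stay bounded away from zero.

Take the average law on $(0,\sigma]$ with $U=(t,Y^{t-1})$, and the average law on
$(\sigma,\tau]$ with $U=(t,U_t)$. Denote their values of $F$, $K$ and
$\E\gup(P_{Y|U})$ by $F_i,K_i,A_i$, for $i=1,2$. The chain rule gives
\[
I(V;Y^\sigma)=\E\sum_{t\le\sigma}\ln\frac{P(Y_t|U_t)}{P(Y_t|Y^{t-1})}.
\]
Comparing \eqref{eq:F} with \eqref{eq:Phi}, we obtain the identities
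\begin{equation}\label{eq:account}
n_1F_1=I(V;Y^\sigma)+\Phi(\sigma),\qquad n_2F_2=\Phi(\tau)-\Phi(\sigma).
\end{equation}
By Lemma~\ref{lem:balance} and \eqref{eq:ph1}, both $n_1F_1$ and $n_1F_1+n_2F_2$ are
at least $NR-o(N)$.

By Lemma~\ref{lem:compact}, we may pass to a subsequence along which
$n_i/N\to\gamma_i>0$ and the vectors of both laws converge to vectors of test laws.
The limiting laws are proper by Lemma~\ref{lem:freq}. Keeping the same symbols
for the limits, we have $\gamma_1+\gamma_2\le1$ and
\begin{equation}\label{eq:limit}
\gamma_1F_1\ge R,\qquad \gamma_1F_1+\gamma_2F_2\ge R,\qquad
\gamma_1K_1+\gamma_2K_2\le\Gamma,\qquad E\le\gamma_2A_2.
\end{equation}

Here $F_2$ may be negative, since the code may have described future states
during the first phase. We move those descriptions into the second phase. Put
$\gamma=R/F_1\le\gamma_1<1$. Time-share three proper laws: the first limiting law,
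the second limiting law, and a law with constant $T$ and zero cost. Give them the
weights
\[
\frac{\gamma_1-\gamma}{1-\gamma},\qquad \frac{\gamma_2}{1-\gamma},\qquad
\frac{1-\gamma_1-\gamma_2}{1-\gamma}.
\]
The third law has $F=0$. By \eqref{eq:limit} and $\gup\ge0$, the mixture has
parameters $F',K',A'$ satisfying
\[
(1-\gamma)F'=\gamma_1F_1-R+\gamma_2F_2\ge0,\qquad
\gamma K_1+(1-\gamma)K'\le\Gamma,\qquad (1-\gamma)A'\ge E.
\]
Also $\gamma C(K_1)\ge\gamma F_1=R$. The triple $(\gamma,K_1,K')$ is therefore feasible
in \eqref{eq:E}, and $E\le(1-\gamma)G_{\gup}(K')$.
\end{IEEEproof}

\subsection{Deterministic Channels}

\begin{proposition}[Converse]\label{prop:convdet}
In the setting of Theorem~\ref{thm:det}, let $R>0$ and let $E>0$ be achievable.
Then some $P_{Y|S}$ supported on the sets $\cY_s$ satisfies $H(Y|S)\ge R$ and
$E\le\Theta-R$. In particular, $R\le C$.
\end{proposition}

\begin{IEEEproof}
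Stuck states force the output whatever the encoder does. Thus
$P(y^t|v)\ge\theta(y^t)$ for all $v$ and $y^t$. Summing over the strings at which
the decoder stops, and using Jensen's inequality,
\begin{equation}\label{eq:stuck}
\Pd\ge e_0\sum_t\sum_{y^t:\,\tau=t}\theta(y^t)
\ge e_0\exp\Big\{H(Y^\tau)-\E\ln\frac1{\theta(Y^\tau)}\Big\}.
\end{equation}

Let $n=\E\tau$, and take the average law on $(0,\tau]$ with $U=(t,U_t)$. The chain
rule gives $H(Y^\tau)\le nH(Y)$ and $H(Y^\tau|V)=nH(Y|U)$.
Lemma~\ref{lem:balance} states that $F\ge0$ for this law. Hence
\[
H(Y|U)\ge H(Y|T)+I(T;S)\ge I(S;Y|T)+I(T;S)\ge I(S;Y).
\]
Combining these relations with \eqref{eq:rd},
\begin{equation}\label{eq:H}
NR-o(N)+nI(S;Y)\le H(Y^\tau)\le nH(Y).
\end{equation}
It follows that $nH(Y|S)\ge NR-o(N)$. Moreover,
$\E\ln(1/\theta(Y^\tau))=n\,\E\ln(1/\theta_Y)$. So \eqref{eq:e0}, \eqref{eq:stuck}
and \eqref{eq:H} give
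\[
-\ln\Pd\le n\Theta-NR+o(N).
\]
Pass to a subsequence along which $n/N\to\gamma\in(0,1]$ and the law of $(S,Y)$
converges. In the limit, $Y\in\cY_S$, and $S\sim\mu$ by Lemma~\ref{lem:freq}. We
conclude that $H(Y|S)\ge R/\gamma\ge R$ and $E\le\gamma\Theta-R\le\Theta-R$.
\end{IEEEproof}

\section{Conclusion}

We determined the reliability function of variable-length lossy transmission
with feedback for positive dirty-paper channels, and for deterministic channels
that can be stuck at any output. In the first family, the optimal code spends
part of its control phase describing future states. In the second, an error
requires every position in a round to be stuck. Separation is optimal in both.

The problem remains open for general Gel'fand--Pinsker channels, where the two
bounds of Theorem~\ref{thm:dirty} are not known to meet. A noisy memory with stuck
cells is the natural next case. There a rejecting encoder can neither cancel the
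state nor be sure of avoiding every accepted word. Continuous alphabets,
including Costa's Gaussian channel, are also outside the scope of our proofs.

\appendices

\section{Proof of Lemma~\ref{lem:compact}}\label{app:compact}

For a law $Q$ on $\cS\times\cX$, let $a(Q)=H_Q(S)-H_Q(Y)$, where $Y$ is generated
by $W$. The convex hull $\mathcal K$ of the graph of $a$ is compact and has
dimension at most $|\cS||\cX|$. For any test law, the pair
\[
\kappa_U=\big(P_{SX|U},\ \E[a(P_{SX|T})\,|\,U]\big)
\]
lies in $\mathcal K$. We can rewrite \eqref{eq:F} as
\[
F=H(Y|U)+\E\,a(P_{SX|T})+\E\ln\mu(S).
\]
Hence the vector in the lemma equals $\E\,\chi(\kappa_U)$ for a fixed continuous map
$\chi$, with values in an affine space of dimension $|\cS|+2$. It therefore lies in
the convex hull of $\chi(\mathcal K)$, which is compact.

Conversely, by Carath\'eodory's theorem, each point of this hull is a mixture of
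at most $|\cS|+3$ points of $\chi(\mathcal K)$. Each point of $\mathcal K$ is in turn
a mixture of at most $|\cS||\cX|+1$ points of the graph. Let $U$ be the first
mixing index and $T$ the pair of indices. This gives a test law with the required
vector. The assertion on time-sharing follows from the same representation.

\section{Proofs of Lemmas~\ref{lem:block} and~\ref{lem:detcode}}\label{app:codes}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:block}]
Choose $\tilde r$ with $I(T;S|U)<\tilde r<I(T;Y|U)-r'$. Draw the words $u^n(j)$
independently from $P_U^n$. For each $j$, each $m\le2|\cM|$ and each
$l\le\lceil e^{n\tilde r}\rceil$, independently draw $t^n(j,m,l)$ from
$\prod_iP_{T|U}(\cdot|u_i(j))$.

Let $q(s^n)$ be the first $j$ for which $(u^n(j),s^n)$ is jointly typical. To encode
$m$, choose the first $l$ for which $(u^n(j),t^n(j,m,l),s^n)$ is jointly typical. Use
default indices if a search fails. As part of the random code, draw
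$x^n(s^n,m)$ from $\prod_iP_{X|TS}(\cdot|t_i,s_i)$. Given $j$, the decoder looks for
the unique $m$ such that some $t^n(j,m,l)$ is jointly typical with
$(u^n(j),y^n)$.

We apply the standard lemmas of \cite[Ch.~2--3]{EK}, with successively larger
small typicality parameters. Since $r>I(U;S)$ and $\tilde r>I(T;S|U)$, the
covering lemma shows that both searches succeed with probability tending to one.
The conditional typicality lemma then makes the whole tuple, including $X^n$ and
$Y^n$, typical with probability tending to one. For $m'\ne m$, the words
$t^n(j,m',l)$ are conditionally independent of $Y^n$ given $j$ and $u^n(j)$. Since
$r'+\tilde r<I(T;Y|U)$, the packing lemma shows that, with probability tending to
one, none of them is jointly typical with $(u^n(j),Y^n)$.

The failure probability, averaged over messages and codes, thus tends to zero.
Fix a code that is at least as good as the average, and keep the better half of
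its messages. Finally, let the typicality parameters decrease slowly to zero.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:detcode}]
We may assume that $2\eta<H(Y|S)-r$. Let $\mathcal W$ be the set of words whose type
lies in a small fixed neighborhood of $P_Y$. If the neighborhood is small enough,
then for large $n$
\[
\sum_{y^n\in\mathcal W}\theta(y^n)\le
\exp\big\{-n\big(\E\ln(1/\theta_Y)-H(Y)-\eta\big)\big\}.
\]
Counting the words of a conditional type near $P_{Y|S}$ shows that, with
probability $1-o(1)$, the set $\mathcal W$ contains at least
$e^{n(H(Y|S)-\eta/2)}$ writable words.

Label the words of $\mathcal W$ independently. A word receives each of
$2\lceil e^{nr}\rceil$ labels with probability $\beta=e^{-n(H(Y|S)-\eta)}$, and is
otherwise unlabeled. The probability of receiving some label is
\[
\beta'\le4e^{-n(H(Y|S)-r-\eta)}\le4e^{-n\eta}.
\]
Delete every labeled word that has a labeled neighbor at Hamming distance one.
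Let $\cA_m$ consist of the surviving words with label $m$. This gives (b).

Fix $m$. With probability $1-o(1)$, some writable word receives label $m$. Given
the first such word in a fixed order, the probability that it is deleted is at
most $n|\cY|\beta'/(1-\beta)=o(1)$. So the failure probability in (a), averaged over
labels and labelings, tends to zero. The expected value of the sum in (c) is at
most $4e^{-n(\Theta-r-2\eta)}$. By Markov's inequality, some labeling satisfies (c)
and has average failure probability $o(1)$. Keep the better half of its labels.
\end{IEEEproof}

\section{The Binary Dirty-Paper Channel}\label{app:example}

For the channel in Remark 3,
\[
g(Q)=g_0(|Q(0)-1/2|),\qquad g_0(\eta)=D(\Ber(1/2+\eta)\|\Ber(p)).
\]
The function $g_0$ is convex and increasing on $[0,1/2]$. It satisfies
$g_0(0)=B_0$, $g_0(1/2-p)=B$ and $g_0'(0)=\ln((1-p)/p)>0$.

Suppose that the encoder knows only the present and past states. Then $S_t$ is
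independent of $U_t$, so
\[
|P(Y_t=0|U_t)-1/2|\le(1-2p)\min\{\E[X_t|U_t],1/2\}.
\]
Convexity gives $g(P_{Y_t|U_t})\le B_0+2(B-B_0)\E[X_t|U_t]$. Substituting in
\eqref{eq:ph2} bounds the exponent by $G_0(\Gamma)$.

For the lower bound on $G_g$, fix $\beta\in(p,1/2]$, let $\Gamma<\beta$, and put
$\alpha=\Gamma/\beta$. Time-share the following two proper laws with weights
$\alpha$ and $1-\alpha$.
\begin{itemize}
\item Let $U$ be constant, let $X\sim\Ber(\beta)$ be independent of $S$, and let
$T=X\oplus S$. Then $F=h(\beta)-h(p)$, $K=\beta$ and $\E g(P_{Y|U})=B_0$.
\item Let $X=0$, and let $T=U$ be the output of a binary symmetric channel with
input $S$ and crossover probability $1/2-\eta$. Then $F=h(1/2+\eta)-\ln2$, $K=0$ and
$\E g(P_{Y|U})=g_0((1-2p)\eta)$.
\end{itemize}
We obtain
\[
G_g(\Gamma)\ge\alpha B_0+(1-\alpha)g_0((1-2p)\eta)
\quad\text{whenever}\quad
(1-\alpha)\big(\ln2-h(1/2+\eta)\big)\le\alpha\big(h(\beta)-h(p)\big).
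\]
The condition permits $\eta$ of order $\sqrt\Gamma$, which gives the square-root
gain. By Lemma~\ref{lem:compact}, $G_g$ is concave. Also $G_g(0)\ge B_0$, and the
choice $X=S$ gives $G_g(1/2)\ge B$. Since $G_g>G_0$ near zero and $G_0$ is affine,
it follows that $G_g>G_0$ throughout $(0,1/2)$. The numerical values in Remark 3
come from $\beta=0.28$ and $\eta=0.168$.

\begin{thebibliography}{99}
\bibitem{Burnashev} M. V. Burnashev, ``Data transmission over a discrete channel
with feedback. Random transmission time,'' \emph{Probl. Inf. Transm.}, vol.~12,
no.~4, 1976.
\bibitem{TT} L. V. Truong and V. Y. F. Tan, ``The reliability function of
variable-length lossy joint source-channel coding with feedback,'' \emph{IEEE
Trans. Inf. Theory}, vol.~65, 2019.
\bibitem{GP} S. I. Gel'fand and M. S. Pinsker, ``Coding for channel with random
parameters,'' \emph{Probl. Control Inf. Theory}, vol.~9, no.~1, 1980.
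\bibitem{Costa} M. H. M. Costa, ``Writing on dirty paper,'' \emph{IEEE Trans. Inf.
Theory}, vol.~29, no.~3, 1983.
\bibitem{BCW} R. J. Barron, B. Chen, and G. W. Wornell, ``The duality between
information embedding and source coding with side information and some
applications,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~5, 2003.
\bibitem{KT} A. V. Kuznetsov and B. S. Tsybakov, ``Coding in a memory with
defective cells,'' \emph{Probl. Peredachi Inf.}, vol.~10, no.~2, 1974.
\bibitem{YI} H. Yamamoto and K. Itoh, ``Asymptotic performance of a modified
Schalkwijk--Barron scheme for channels with noiseless feedback,'' \emph{IEEE
Trans. Inf. Theory}, vol.~25, no.~6, 1979.
\bibitem{Berlin} P. Berlin, B. Nakibo\u{g}lu, B. Rimoldi, and E. Telatar, ``A
simple converse of Burnashev's reliability function,'' \emph{IEEE Trans. Inf.
Theory}, vol.~55, no.~7, 2009.
\bibitem{Yavas} R. C. Yavas, ``A tight second-order converse bound for
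variable-length feedback codes,'' arXiv:2609.11368, 2026.
\bibitem{NG} B. Nakibo\u{g}lu and R. G. Gallager, ``Error exponents for
variable-length block codes with feedback and cost constraints,'' \emph{IEEE
Trans. Inf. Theory}, vol.~54, no.~3, 2008.
\bibitem{CYT} G. Como, S. Y\"uksel, and S. Tatikonda, ``On the error exponent of
variable-length block-coding schemes over finite-state Markov channels with
feedback,'' arXiv:0707.2014, 2007.
\bibitem{AW} A. Anastasopoulos and J. Wu, ``Variable-length codes for channels
with memory and feedback: Error-exponent upper bounds,'' arXiv:1701.06678, 2017.
\bibitem{HAP} M. Heidari, A. Anastasopoulos, and S. S. Pradhan, ``Upper bounds on
the feedback error exponent of channels with states and memory,''
arXiv:2202.09933, 2022.
\bibitem{MW} N. Merhav and T. Weissman, ``Coding for the feedback
Gel'fand--Pinsker channel and the feedforward Wyner--Ziv source,'' \emph{IEEE
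Trans. Inf. Theory}, vol.~52, no.~9, 2006.
\bibitem{KWT} M. Kova\v{c}evi\'c, C. Wang, and V. Y. F. Tan, ``Fundamental limits
of communication over state-dependent channels with feedback,''
arXiv:1712.07756, 2017.
\bibitem{TN} H. Tyagi and P. Narayan, ``The Gelfand--Pinsker channel: Strong
converse and upper bound for the reliability function,'' arXiv:0910.0653, 2009.
\bibitem{TM} R. Tamir and N. Merhav, ``Error exponents of the dirty-paper and
Gel'fand--Pinsker channels,'' arXiv:2205.07140, 2022.
\bibitem{GHN} O. Gossner, P. Hern\'andez, and A. Neyman, ``Optimal use of
communication resources,'' \emph{Econometrica}, vol.~74, no.~6, 2006.
\bibitem{LeTreust} M. Le Treust, ``Joint empirical coordination of source and
channel,'' arXiv:1406.4077, 2014.
\bibitem{LLW} B. Larrousse, S. Lasaulce, and M. Wigger, ``Coordination in
state-dependent distributed networks: The two-agent case,'' arXiv:1501.06493,
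2015.
\bibitem{Marton} K. Marton, ``Error exponent for source coding with a fidelity
criterion,'' \emph{IEEE Trans. Inf. Theory}, vol.~20, no.~2, 1974.
\bibitem{EK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}.
Cambridge University Press, 2011.
\end{thebibliography}

\end{document}
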